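\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GM}{\mathsf{M}}

\begin{document}
\title[Reduction to model graphs]{Reduction to model graphs and sharp volume tests for the $L^1$-Liouville property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite weighted graphs, $L^1$-Liouville property, stochastic completeness, curvature comparison, volume growth}
\subjclass[2020]{05C63, 31C20, 39A12, 60J27}

\begin{abstract}
We prove that every weighted graph without the $L^1$-Liouville property gives rise to a model graph, also without this property, whose spheres and edge boundaries are no larger and whose inner-outer curvatures lie between the extreme values of the original ones. This yields the optimal comparison theorem in terms of curvature and volume bounds taken together. We also determine exactly which volume growth in the combinatorial distance forces the $L^1$-Liouville property, or stochastic completeness. For unweighted graphs the condition is $\sum_r r^2/|B_r|=\infty$, and antitrees are extremal sphere by sphere. For trees and planar graphs it is the Denjoy--Carleman condition $\sum_r\sup_{j\geq r}|B_j|^{-1/j}=\infty$. These are the endpoints of a scale of tests, each of which is sharp for every non-decreasing growth function.
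\end{abstract}

\maketitle

\section{Introduction}

A weighted graph is $L^1$-Liouville if it carries no non-constant, non-negative, integrable super-harmonic function. In probabilistic terms, the associated Markov chain has infinite expected lifetime, while stochastic completeness asks that the lifetime be infinite almost surely. On manifolds the relation between the two notions was studied in \cite{Gri,BPS} and, through capacities, in \cite{GPS}. On graphs it was studied by Hua and Keller \cite{HK} and by Adriani and Setti \cite{AS}.

Adriani and Setti showed that on a model graph the two properties coincide, so that both amount to
\begin{equation}\label{series}
\sum_{r=0}^\infty\frac{m(B_r)}{\partial B(r)}=\infty,
\end{equation}
where $m(B_r)$ is the measure of the combinatorial ball and $\partial B(r)$ is the total weight of the edges leaving it. They also showed that the $L^1$-Liouville property passes from a model to any graph with weaker curvature growth (\cite[Theorems 3.5 and 4.6]{AS}; for stochastic completeness see \cite{KLW}). This comparison uses only the least favorable curvatures on each sphere and takes no advantage of volume. On the other hand, \eqref{series} cannot simply be applied to a graph with no symmetry. Huang \cite{XH11}, following B\"ar and Bessa \cite{BB}, showed that it does not imply stochastic completeness, and Example~\ref{naive} shows that it does not even imply the $L^1$-Liouville property.

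The known volume conditions for the $L^1$-Liouville property on graphs come from stochastic completeness. For intrinsic metrics, Grigor'yan's integral test was established by Folz \cite{F14} and by Huang, Keller and Schmidt \cite{HKS}. It was recently strengthened to a capacity test by Gu, Hao, Huang and Sun \cite{GHHS2} and by Ding, Huang, Liu and Zhou \cite{DHLZ}. In the combinatorial distance the thresholds are quite different. Wojciechowski \cite{RKW1,RKW11} found stochastically incomplete symmetric trees of roughly factorial growth and antitrees of growth $r^{3+\epsilon}$. Huang \cite[Section 6]{XH11} asked for the smallest volume growth of a stochastically incomplete unweighted graph, and Grigor'yan, Huang and Masamune \cite[Theorem 1.4]{GHM} identified the critical exponent by proving that $|B_r|\leq Cr^3$ implies stochastic completeness. We refer to \cite{RKW21} for a survey.

Our first result reduces the general case to \eqref{series}. Given a non-parabolic graph, we construct a model with no larger spheres and edge boundaries, with curvatures in the range of the original ones, and with no larger mean exit time from the root (Theorem~\ref{reduction}). Consequently, a class of graphs defined by curvature bounds and by upper bounds on $m(S_r)$ and $\partial B(r)$ consists of $L^1$-Liouville graphs \emph{if and only if} its models satisfy \eqref{series}. The comparison theorem quoted above is the special case with no volume bounds.

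We then settle the volume growth problem for unweighted graphs. Every stochastically incomplete one has, on each sphere, at least as many vertices as some stochastically incomplete antitree (Theorem~\ref{antitree}). For an arbitrary non-decreasing function $F$, the bound $|B_r|\leq F(r)$ for large $r$ forces the $L^1$-Liouville property, or stochastic completeness, if and only if
\[
\sum_r\frac{r^2}{F(r)}=\infty .
\]
Within the class of trees, or of planar graphs, it does so if and only if
\[
\sum_r\ \sup_{j\geq r}F(j)^{-1/j}=\infty .
\]
Both statements are cases of Theorems~\ref{tests} and~\ref{sharp}, which deal with graphs in which $n$ vertices span $O(n^{1+\alpha})$ edges, for every $\alpha\in[0,1]$. The sufficient conditions hold for weighted graphs as well, and have versions with capacity in place of volume. They apply to graphs on which the criteria of \cite{F14,HKS,GHHS2} and \cite[Theorem 4.4]{DHLZ} fail for every choice of the metric (Example~\ref{nointrinsic}).

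The proofs start from the classical decomposition of a flow into paths \cite{FF,LP}. Its application to the currents of the Green function and of the resolvent, and the capacity estimate that comes with it, are due to Gu, Hao, Huang and Sun \cite{GHHS1,GHHS2}. The additional step taken here is to form the geometric mean of the Green function at the first visit of the random path to each sphere. This gives one radial function which satisfies a two-parameter family of inequalities with no loss in the constants, and the comparison models are built from it.

Section~\ref{sec:setup} fixes the notation and collects the known facts we use. The radial function is constructed in Section~\ref{sec:profile}. Section~\ref{sec:comp} contains the comparison theorems, and Section~\ref{sec:vol} the volume tests and their sharpness. In Section~\ref{sec:dir} we localize the cubic test to a subgraph, obtaining a criterion that also applies to stochastically incomplete graphs.

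\section{Set up and preliminary facts}\label{sec:setup}

Throughout, $G=(V,b,m)$ is an infinite, connected, locally finite graph with symmetric edge weights $b\geq0$, zero on the diagonal, and vertex measure $m>0$. We call $G$ \emph{unweighted} if $b$ takes values in $\{0,1\}$ and $m\equiv1$. The Laplacian is
\[
\Delta f(x)=\frac1{m(x)}\sum_{y\in V}b(x,y)\,(f(x)-f(y)),
\]
and $f$ is super-harmonic if $\Delta f\geq0$.

We fix a root $o\in V$ and write $S_r$ and $B_r$ for the spheres and closed balls about $o$ in the combinatorial distance. For $x\in S_r$, the outer and inner curvatures and the edge boundary of $B_r$ are
\[
k_\pm(x)=\frac1{m(x)}\sum_{y\in S_{r\pm1}}b(x,y),\qquad
\partial B(r)=\sum_{S_r}k_+m=\sum_{S_{r+1}}k_-m,
\]
with $S_{-1}=\emptyset$. The graph is a \emph{model} if $k_\pm$ are constant on spheres. Two families of models will be important. A \emph{half-line} is a graph on $\mathbb N_0$, rooted at $0$, whose edges are the pairs $\{r,r+1\}$. An \emph{antitree} is an unweighted graph whose edges are exactly the pairs of vertices in consecutive spheres. Quantities referring to a graph $\tilde G$ carry a tilde.

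Let $p_t(x,y)$ be the minimal heat kernel. The graph is stochastically complete if $\sum_yp_t(x,y)m(y)=1$ for all $x$ and $t>0$. Otherwise this sum is less than $1$ for all $x$ and $t>0$, see \cite{KLW21}. The Green function $g(x,y)=\int_0^\infty p_t(x,y)\,dt$ is either identically infinite, in which case $G$ is parabolic, or finite with $m\,\Delta g(o,\cdot)=\delta_o$. The mean exit time from the root is
\[
E(o)=\sum_{y\in V}g(o,y)m(y).
\]

\begin{thm}[{\cite[Theorem 1.7]{HK}, \cite[Theorem 5]{KLW}, \cite[Section 3]{AS}}]\label{known}
A graph is $L^1$-Liouville if and only if $E(o)=\infty$. In particular, stochastically complete graphs are $L^1$-Liouville. On a model, $g(o,\cdot)$ takes the value $g(r)=\sum_{k\geq r}1/\partial B(k)$ on $S_r$, the series in \eqref{series} equals $E(o)$, and \eqref{series} is equivalent both to the $L^1$-Liouville property and to stochastic completeness.
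\end{thm}

The capacity $\Capa(A)$ of a finite set $A$ is the infimum of
\[
Q(f)=\frac12\sum_{x,y\in V}b(x,y)(f(x)-f(y))^2
\]
over finitely supported $f$ with $f=1$ on $A$. Negative powers of $0$ are read as $+\infty$. Radial test functions give the Nash-Williams inequality
\begin{equation}\label{NW}
\frac1{\Capa(B_r)}\geq\sum_{k\geq r}\frac1{\partial B(k)} .
\end{equation}

We shall also need the following classical fact, which is part of the Denjoy--Carleman theorem (see \cite[Section 1.3]{Ho}).

\begin{lem}\label{carleman}
If $c_r>0$ for $r\geq1$ and $\sum_rc_{r+1}/c_r<\infty$, then $\sum_{r\geq1}\sup_{j\geq r}c_j^{1/j}<\infty$.
\end{lem}

\begin{proof}
Put $a_1=c_1$ and $a_j=c_j/c_{j-1}$ for $j\geq2$, and let $(a_j^*)$ be the non-increasing rearrangement of this summable sequence. For $j\geq r$,
\[
c_j^{1/j}\leq(a_1^*\cdots a_j^*)^{1/j}\leq(a_1^*\cdots a_r^*)^{1/r}.
\]
By Carleman's inequality, the sum over $r$ of the right hand side is at most $e\sum_ja_j$.
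\end{proof}

\section{The radial profile of the Green function}\label{sec:profile}

In this section we attach a decreasing sequence to the Green function of an arbitrary graph. In order to treat stochastic completeness at the same time, we work with a slightly larger class of functions.

\begin{defn}
A function $u:V\to(0,\infty)$ is \emph{admissible} if
\[
m(o)\Delta u(o)\geq1+\sum_{x\neq o}m(x)(\Delta u(x))_-,
\]
where $t_\pm=\max\{\pm t,0\}$. For such a function we set
\[
\pi_r=\sum_{x\in S_r}u(x)m(x),\qquad
\Gamma_r=\{(x,y)\in S_r\times S_{r+1}:u(x)>u(y)\}.
\]
\end{defn}

\begin{lem}\label{admissible}
If $G$ is non-parabolic, then $g(o,\cdot)$ is admissible. If $G$ is stochastically incomplete, then there is an admissible function in $L^1(V,m)$.
\end{lem}

\begin{proof}
The first claim is clear. For the second, $u_1=\int_0^\infty e^{-t}p_t(o,\cdot)\,dt$ is positive and satisfies $m\Delta u_1=\delta_o-mu_1$ and $\|u_1\|_{L^1}<1$. Hence $u_1/(1-\|u_1\|_{L^1})$ is admissible.
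\end{proof}

The next lemma is an infinite-graph version of the flow decomposition used in \cite[Section 3]{GHHS2}.

\begin{lem}\label{path}
Let $u$ be admissible. There is a random infinite path $o=Z_0\sim Z_1\sim\cdots$ along which $u$ is strictly decreasing and such that, for all $x,y\in V$,
\begin{equation}\label{marginal}
\PP\big((Z_i,Z_{i+1})=(x,y)\text{ for some }i\big)\leq b(x,y)(u(x)-u(y))_+ .
\end{equation}
\end{lem}

\begin{proof}
Denote the right hand side by $\theta(x,y)$, and put $a=m(o)\Delta u(o)$, $\ell=m(\Delta u)_-$ and $\Theta(x)=\ell(x)+\sum_y\theta(x,y)$. Since $\sum_y(\theta(x,y)-\theta(y,x))=m(x)\Delta u(x)$, we have
\begin{equation}\label{balance}
\Theta(x)\geq a\,\delta_o(x)+\sum_y\theta(y,x).
\end{equation}
Consider the Markov chain started at $o$ which, from $x$, moves to $y$ with probability $\theta(x,y)/\Theta(x)$ and stops with probability $\ell(x)/\Theta(x)$. By \eqref{balance} it only meets vertices with $\Theta>0$. It meets each of them at most once, because $u$ decreases at every step. The probability $h_n(x)$ of meeting $x$ within $n$ steps therefore satisfies $h_0=\delta_o$ and
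\[
h_{n+1}(x)=\delta_o(x)+\sum_{y:\,\Theta(y)>0}h_n(y)\frac{\theta(y,x)}{\Theta(y)} .
\]
By \eqref{balance} and induction, $h_n\leq\Theta/a$ for all $n$. Thus the chain uses $(x,y)$ with probability at most $\theta(x,y)/a$, and it stops with probability at most $\sum_x\ell(x)/a\leq1-1/a$. Conditioning on the event that it never stops gives the required path.
\end{proof}

\begin{thm}\label{profile}
Let $u$ be admissible. There is a strictly decreasing positive sequence $(\gamma_r)_{r\geq0}$ with $\gamma_0=u(o)$ such that, for every $r\geq0$,
\begin{equation}\label{key}
\sum_{(x,y)\in\Gamma_r}b(x,y)\left(\frac{u(x)}{\gamma_r}\right)^{s}\left(\frac{u(y)}{\gamma_{r+1}}\right)^{t}\geq\frac1{\gamma_r-\gamma_{r+1}}\qquad\text{for all }s,t\geq0,
\end{equation}
and
\begin{equation}\label{cap}
\frac1{\Capa(B_r)}\leq\gamma_r\leq\max_{S_r}u .
\end{equation}
\end{thm}

We refer to $(\gamma_r)$ as the \emph{radial profile} of $u$.

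\begin{proof}
For a positive random variable $\xi$ with finitely many values, let $\GM(\xi)=\exp\EE\log\xi$. The geometric mean $\GM$ is monotone and multiplicative, and $\GM(\xi)\leq\EE\xi$. It is also superadditive, since
\[
\frac{\GM(\xi)+\GM(\eta)}{\GM(\xi+\eta)}\leq\EE\frac{\xi}{\xi+\eta}+\EE\frac{\eta}{\xi+\eta}=1 .
\]

The path of Lemma~\ref{path} has no repeated vertices, so it meets every sphere. Let $X_r$ be its first vertex in $S_r$ and define
\[
\gamma_r=\GM\big(u(X_r)\big).
\]
Clearly $\gamma_0=u(o)$ and $0<\gamma_r\leq\max_{S_r}u$.

Let $Y_r$ be the vertex which precedes $X_{r+1}$. It belongs to $S_r$, so it is not visited before $X_r$ and $u(Y_r)\leq u(X_r)$. Put $\delta=u(Y_r)-u(X_{r+1})>0$ and $\gamma_r'=\GM(u(Y_r))$. By superadditivity,
\begin{equation}\label{super}
\gamma_r\geq\gamma_r'\geq\gamma_{r+1}+\GM(\delta).
\end{equation}
In particular $(\gamma_r)$ is strictly decreasing. By \eqref{marginal}, for $s,t\geq0$,
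\begin{equation}\label{almost}
\sum_{(x,y)\in\Gamma_r}b(x,y)u(x)^su(y)^t\geq\EE\,\frac{u(Y_r)^su(X_{r+1})^t}{\delta}\geq\frac{(\gamma_r')^s\,\gamma_{r+1}^t}{\gamma_r'-\gamma_{r+1}} .
\end{equation}
If $0\leq s\leq1$, the function $z\mapsto z^s/(z-\gamma_{r+1})$ is decreasing on $(\gamma_{r+1},\infty)$. We may then replace $\gamma_r'$ by $\gamma_r$ in \eqref{almost}, which proves \eqref{key} for $0\leq s\leq1$ and all $t\geq0$. For $s>1$, inequality \eqref{key} is to be read with $\gamma_r'$ in place of $\gamma_r$, in which form it is \eqref{almost}; only the range $0\leq s\leq1$ is used in this paper.

It remains to prove the lower bound in \eqref{cap}, which corresponds to the capacity estimate of \cite[Section 3.3]{GHHS2}. Let $f$ be finitely supported with $f=1$ on $B_r$, and write $X_r=Z_\tau$. Since $f(Z_\tau)=1$ and $f(Z_i)=0$ for large $i$, the Cauchy--Schwarz inequality gives
\[
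1\leq\Big(\sum_{i\geq\tau}|f(Z_i)-f(Z_{i+1})|\Big)^2\leq u(X_r)\sum_{i\geq0}\frac{(f(Z_i)-f(Z_{i+1}))^2}{u(Z_i)-u(Z_{i+1})} .
\]
By \eqref{marginal}, the last sum has expectation at most $Q(f)$. Hence $1/\gamma_r\leq\EE[1/u(X_r)]\leq Q(f)$, and we take the infimum over $f$.
\end{proof}

\begin{remark}
If $G$ is a non-parabolic model and $u=g(o,\cdot)$, then $\gamma_r=\gamma_r'=g(r)$ and equality holds in \eqref{key} and \eqref{cap}.
\end{remark}

\section{Comparison with model graphs}\label{sec:comp}

In this section we use the radial profile to pass from an arbitrary graph to a model. We first keep track of curvatures and volumes, and then turn to unweighted graphs, where the model can be taken to be an antitree.

\begin{defn}
A half-line $\tilde G=(\mathbb N_0,\tilde b,\tilde m)$ is \emph{subordinate} to $G$ if $\tilde m(0)=m(o)$ and, for every $r\geq0$,
\begin{gather*}
\tilde m(r)\leq m(S_r),\qquad \tilde b(r,r+1)\leq\partial B(r),\\
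\min_{S_r}k_\pm\leq\tilde k_\pm(r)\leq\max_{S_r}k_\pm .
\end{gather*}
It is \emph{weakly subordinate} if all of these conditions hold except possibly the lower bound on $\tilde k_+$.
\end{defn}

\begin{thm}\label{reduction}
Let $G$ be a graph with root $o$.
\begin{itemize}
\item[1)] If $G$ is non-parabolic, there is a half-line $\tilde G$ subordinate to $G$ such that
\[
\tilde g(r)\tilde m(r)\leq\sum_{x\in S_r}g(o,x)m(x)\qquad\text{for every }r\geq0 .
\]
In particular $\tilde E(0)\leq E(o)$, and if $G$ is not $L^1$-Liouville, neither is $\tilde G$.
\item[2)] If $G$ is stochastically incomplete, there is a stochastically incomplete half-line weakly subordinate to $G$.
\end{itemize}
\end{thm}

\begin{proof}
In case 1) let $u=g(o,\cdot)$, and in case 2) let $u$ be an integrable admissible function, as given by Lemma~\ref{admissible}. Let $(\gamma_r)$ be its radial profile and set
\[
I_r=\sum_{S_r}k_+um,\qquad J_r=\sum_{S_{r+1}}k_-um>0 .
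\]
Summing $m\Delta u$ over $B_r$, the interior edges cancel and we obtain
\begin{equation}\label{flux}
I_r-J_r=\sum_{B_r}m\Delta u\geq1,\qquad\text{with equality in case 1).}
\end{equation}

Consider the increasing homeomorphisms of $\mathbb R$ given by
\[
\Psi_r(z)=z+\max\left\{\frac1{\partial B(r)},\frac z{J_r}\right\},
\]
and define $v_0=u(o)$ and $v_{r+1}=\Psi_r^{-1}(v_r)$. The main point is that this sequence stays positive. Indeed, \eqref{key} with $(s,t)=(0,0)$ and with $(s,t)=(0,1)$ gives $\gamma_r\geq\Psi_r(\gamma_{r+1})$. Since $v_0=\gamma_0$, it follows by induction that $v_r\geq\gamma_r>0$ for all $r$.

We now define $\tilde G$ by
\[
\tilde m(r)=\min\left\{m(S_r),\frac{\pi_r}{v_r}\right\},\qquad
\tilde b(r,r+1)=\beta_r:=\frac1{v_r-v_{r+1}} .
\]
Then $\tilde m(0)=m(o)$, and
\begin{equation}\label{beta}
\beta_r=\min\left\{\partial B(r),\frac{J_r}{v_{r+1}}\right\}=\min\left\{\partial B(r),\frac{J_r+1}{v_r}\right\}.
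\end{equation}
The first equality restates $v_r=\Psi_r(v_{r+1})$. The second follows from it, because $\beta_rv_r-(J_r+1)=\beta_rv_{r+1}-J_r$. Thus the bounds on $\tilde m$ and $\tilde b$ hold.

To estimate the curvatures, note that for positive numbers the quotient $\min\{a,c\}/\min\{a',c'\}$ lies between $a/a'$ and $c/c'$. By \eqref{beta}, $\tilde k_-(r+1)=\beta_r/\tilde m(r+1)$ lies between
\[
\frac{\partial B(r)}{m(S_{r+1})}\qquad\text{and}\qquad\frac{J_r}{\pi_{r+1}},
\]
and both are weighted averages of $k_-$ over $S_{r+1}$. Similarly, $\tilde k_+(r)=\beta_r/\tilde m(r)$ lies between
\[
\frac{\partial B(r)}{m(S_r)}\qquad\text{and}\qquad\frac{J_r+1}{\pi_r}.
\]
The first of these is a weighted average of $k_+$ over $S_r$. By \eqref{flux}, the second is at most the weighted average $I_r/\pi_r$, and equals it in case 1). Hence $\tilde G$ is weakly subordinate to $G$, and subordinate in case 1).

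Finally, $\tilde g(r)=\sum_{k\geq r}(v_k-v_{k+1})\leq v_r$, so that $\tilde g(r)\tilde m(r)\leq\pi_r$. Both statements now follow from Theorem~\ref{known}.
\end{proof}

\begin{cor}\label{class}
Given sequences $M_r,P_r,a_r^\pm,A_r^\pm\in[0,\infty]$, let $\mathcal C$ be the class of rooted graphs such that, for every $r$,
\[
m(S_r)\leq M_r,\qquad\partial B(r)\leq P_r,\qquad a_r^\pm\leq k_\pm\leq A_r^\pm\ \text{ on }S_r .
\]
Then every graph in $\mathcal C$ is $L^1$-Liouville if and only if every half-line in $\mathcal C$ satisfies \eqref{series}. If $a_r^+=0$ for all $r$, this is also equivalent to the stochastic completeness of every graph in $\mathcal C$.
\end{cor}

\begin{proof}
A half-line subordinate to a member of $\mathcal C$ belongs to $\mathcal C$. If $a_r^+=0$ for all $r$, so does a weakly subordinate one. Apply Theorems~\ref{reduction} and~\ref{known}.
\end{proof}

\begin{remark}
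On a model, the terms $t_r=m(B_r)/\partial B(r)$ of \eqref{series} satisfy $t_r=(1+k_-(r)t_{r-1})/k_+(r)$, with $t_{-1}=0$. They increase when $k_+$ decreases or $k_-$ increases. Hence, if the only constraints are $k_+\leq\hat k_+$ and $k_-\geq\hat k_-$, where $\hat k_\pm$ are the curvatures of an $L^1$-Liouville model, Corollary~\ref{class} reduces to \cite[Theorem 4.6, 1)]{AS}.
\end{remark}

When a volume bound is available, the upper bound on $k_+$ can be dropped altogether.

\begin{cor}
Suppose that $k_-\leq\kappa_r$ on $S_r$ for every $r\geq1$ and that
\[
\sum_{r\geq1}\ \sup_{j\geq r}\big(\kappa_1\cdots\kappa_j\,m(S_j)\big)^{-1/j}=\infty .
\]
Then $G$ is stochastically complete, and hence $L^1$-Liouville.
\end{cor}

\begin{proof}
If not, let $\tilde G$ be as in Theorem~\ref{reduction}, 2), and put $c_r=(\kappa_1\cdots\kappa_r\tilde m(r))^{-1}$. Then
\[
\frac{c_{r+1}}{c_r}=\frac{\tilde m(r)}{\kappa_{r+1}\tilde m(r+1)}\leq\frac{\tilde m(r)}{\tilde b(r,r+1)},
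\]
which is summable by Theorem~\ref{known}. Since $\tilde m(j)\leq m(S_j)$, Lemma~\ref{carleman} contradicts the assumption.
\end{proof}

The half-line with $\tilde m(r)=m(S_r)$ and $\tilde b(r,r+1)=\partial B(r)$ is always subordinate to $G$. The next example shows that it cannot be used in Theorem~\ref{reduction}.

\begin{exmp}\label{naive}
Let $q_r=2^{r^2}$. Take vertices $x_r$ for $r\geq0$ and $y_r$ for $r\geq1$, with $o=x_0$, measure $m(x_r)=1$, $m(y_r)=q_r$, and edges
\[
b(x_r,x_{r+1})=q_r,\qquad b(x_{r-1},y_r)=\frac1{q_{r+1}},\qquad b(y_r,x_{r+1})=1 .
\]
For $r\geq1$ we have $S_r=\{x_r,y_r\}$, $m(B_r)\geq q_r$ and $\partial B(r)\leq3q_r$, so \eqref{series} holds.

On the other hand, $g(x_r,x_r)$ is the effective resistance from $x_r$ to infinity, which is at most the resistance of the ray $x_r,x_{r+1},\dots$, see \cite[Chapter 2]{LP}. Thus $g(o,x_r)\leq g(x_r,x_r)\leq2/q_r$. Harmonicity at $y_r$ then gives
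\[
g(o,y_r)\leq g(o,x_{r+1})+\frac{g(o,x_{r-1})}{q_{r+1}}\leq\frac4{q_{r+1}} .
\]
Therefore $E(o)\leq\sum_r(2/q_r+4q_r/q_{r+1})<\infty$, and the graph is not $L^1$-Liouville.
\end{exmp}

\subsection{Unweighted graphs and antitrees}

The half-line of Theorem~\ref{reduction} need not come from an unweighted graph, even if $G$ is unweighted. A different use of \eqref{key} keeps us inside that class.

\begin{thm}\label{antitree}
Let $G$ be an unweighted graph which is stochastically incomplete, for instance one which is not $L^1$-Liouville. Then there is an antitree $\tilde G$ which is not $L^1$-Liouville and satisfies $|\tilde S_r|\leq|S_r|$ for every $r\geq0$.
\end{thm}

\begin{proof}
Let $u$ be an integrable admissible function with radial profile $(\gamma_r)$, and set
\[
w_r=\min\left\{|S_r|,\frac{\pi_r}{\gamma_r}\right\}=\min_{s\in\{0,1\}}\sum_{x\in S_r}\left(\frac{u(x)}{\gamma_r}\right)^s .
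\]
We have $w_0=1$, and $w_r\geq1$ by \eqref{cap}. Apply \eqref{key} with the exponents $s,t\in\{0,1\}$ which realize $w_r$ and $w_{r+1}$. Since $b\leq1$, we get
\[
w_rw_{r+1}\geq\frac1{\gamma_r-\gamma_{r+1}} .
\]
Let $\tilde G$ be the antitree with $|\tilde S_r|=\lceil w_r\rceil\leq\min\{|S_r|,2w_r\}$. Then $\tilde g(r)\leq\sum_{k\geq r}1/(w_kw_{k+1})\leq\gamma_r$, and so $\sum_r\tilde g(r)|\tilde S_r|\leq2\sum_r\pi_r<\infty$.
\end{proof}

\section{Volume growth}\label{sec:vol}

In this section we prove volume and capacity tests in the combinatorial distance, with no assumption on curvature or symmetry. The critical growth is governed by the number of edges that a finite set can span.

\begin{defn}
Let $\alpha\geq0$. We say that $G$ satisfies $(D_\alpha)$ if there is $K>0$ such that
\[
b(A):=\frac12\sum_{x,y\in A}b(x,y)\leq K\,m(A)^{1+\alpha}\qquad\text{for every finite }A\subset V .
\]
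\end{defn}

Every unweighted graph satisfies $(D_1)$. Unweighted trees and planar graphs satisfy $(D_0)$ by Euler's formula. An unweighted graph that does not contain the complete bipartite graph $K_{n,n}$ satisfies $(D_{1-1/n})$ by \cite{KST}. None of these conditions bounds the degrees.

\begin{thm}\label{tests}
Let $G$ be a weighted graph satisfying $(D_\alpha)$. In each of the following cases $G$ is stochastically complete, and hence $L^1$-Liouville:
\begin{itemize}
\item[1)] $\alpha>0$ and
\[
\sum_{r\geq1}\frac{r^{1+\alpha}}{m(B_r)^\alpha}=\infty\qquad\text{or}\qquad\sum_{r\geq1}\left(\frac r{\Capa(B_r)^\alpha}\right)^{1/(1+\alpha)}=\infty;
\]
\item[2)] $\alpha=0$ and
\[
\sum_{r\geq1}\ \sup_{j\geq r}m(B_j)^{-1/j}=\infty\qquad\text{or}\qquad\sum_{r\geq1}\ \sup_{j\geq r}\Capa(B_j)^{-1/j}=\infty .
\]
\end{itemize}
\end{thm}

\begin{proof}
We assume that $G$ is stochastically incomplete and show that the relevant series converge. Let $u$ be an integrable admissible function with radial profile $(\gamma_r)$. Put $p=1+\alpha$ and $\sigma_r=\pi_r+\pi_{r+1}$, so that $\sum_r\sigma_r<\infty$.

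Fix $r$ and let $A_z=\{x\in S_r\cup S_{r+1}:u(x)>z\}$. Then $\int_0^\infty m(A_z)\,dz=\sigma_r$ and $z\,m(A_z)\leq\sigma_r$. If $(x,y)\in\Gamma_r$ and $u(y)>z$, both $x$ and $y$ belong to $A_z$. Hence
\[
\begin{split}
\sum_{(x,y)\in\Gamma_r}b(x,y)u(y)^p&\leq p\int_0^\infty z^\alpha\,b(A_z)\,dz\\
&\leq pK\int_0^\infty\big(z\,m(A_z)\big)^\alpha m(A_z)\,dz\leq pK\sigma_r^p .
\end{split}
\]
Combining this with \eqref{key} for $(s,t)=(0,p)$ yields
\begin{equation}\label{onedim}
\frac{\gamma_{r+1}^p}{\gamma_r-\gamma_{r+1}}\leq pK\sigma_r^p .
\end{equation}

1) For $n\geq1$ let
\[
T_n=n^{(p+1)/p}\,\gamma_{2n}^{\alpha/p},\qquad H_n=\{r:\ n\leq r<2n,\ \gamma_r\leq2\gamma_{r+1}\}.
\]
If $|H_n|<n/2$, then $\gamma_{2n}\leq2^{-n/2}\gamma_0$, so the sum of $T_n$ over all such $n$ is finite. Suppose instead that $|H_n|\geq n/2$. By \eqref{onedim},
\[
\sum_{r\in H_n}\sigma_r^{-p}\leq2^ppK\sum_{r\in H_n}\frac{\gamma_r-\gamma_{r+1}}{\gamma_r^p}\leq2^ppK\int_{\gamma_{2n}}^\infty\frac{dz}{z^p}=\frac{2^ppK}{\alpha}\,\gamma_{2n}^{-\alpha}.
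\]
For positive numbers $z_r$ indexed by a finite set $H$, H\"older's inequality gives
\begin{equation}\label{holder}
|H|^{p+1}\leq\Big(\sum_{r\in H}z_r\Big)^p\sum_{r\in H}z_r^{-p}.
\end{equation}
It follows that $T_n\leq C\sum_{r=n}^{2n-1}\sigma_r$, with $C$ independent of $n$. The two cases together show that $\sum_jT_{2^j}<\infty$. Since $(\gamma_r)$ is decreasing, $\sum_{r=2n}^{4n-1}(r\gamma_r^\alpha)^{1/p}\leq8T_n$. By \eqref{cap} we conclude that
\begin{equation}\label{capconv}
\sum_{r\geq1}\left(\frac r{\Capa(B_r)^\alpha}\right)^{1/p}\leq\sum_{r\geq1}(r\gamma_r^\alpha)^{1/p}<\infty .
\end{equation}

Next, $(D_\alpha)$ gives $\partial B(k)\leq Kz_k^p$ with $z_k=m(S_k)+m(S_{k+1})$. By \eqref{NW} and \eqref{holder},
\[
\frac1{\Capa(B_r)}\geq\frac1K\sum_{k=r}^{2r-1}z_k^{-p}\geq\frac{r^{p+1}}{K\,(2m(B_{2r}))^p}.
\]
Inserting this in \eqref{capconv} and using $1+\alpha(p+1)=p^2$, we find that $\sum_rr^p/m(B_{2r})^\alpha<\infty$. Since $m(B_r)$ is increasing, $\sum_rr^p/m(B_r)^\alpha<\infty$ as well.

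2) Now $p=1$, and \eqref{onedim} gives $\gamma_{r+1}/\gamma_r\leq K\sigma_r$, which is summable. By \eqref{cap}, \eqref{NW} and $(D_0)$,
\[
\gamma_j\geq\frac1{\Capa(B_j)}\qquad\text{and}\qquad K\gamma_{j-1}\geq\frac K{\partial B(j-1)}\geq\frac1{m(B_j)} .
\]
Both series converge by Lemma~\ref{carleman}, applied to $c_j=\gamma_j$ and to $c_j=K\gamma_{j-1}$.
\end{proof}

For an unweighted graph, the case $\alpha=1$ shows in particular that the bound $|B_r|\leq Cr^3$ of \cite{GHM} is needed only along some sequence of radii, however sparse. We use this observation to compare Theorem~\ref{tests} with the criteria based on intrinsic metrics.

\begin{exmp}\label{nointrinsic}
By \cite[Theorem 4.4]{DHLZ}, which contains the criteria of \cite{F14,HKS,GHHS2}, a graph is stochastically complete if there are a function $\rho:V\to[0,\infty)$ with finite sublevel sets and a constant $L$ such that
\begin{equation}\label{adapted}
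\sum_yb(x,y)\min\{1,|\rho(x)-\rho(y)|^2\}\leq L\,m(x)\qquad\text{for all }x\in V
\end{equation}
and
\begin{equation}\label{integral}
\int_1^\infty\frac{t\,dt}{\log(e+\Capa\{\rho<t\})}=\infty .
\end{equation}
Let $r_0=0$ and $r_n=2^{n^3}$ for $n\geq1$, and let $G$ be the antitree with $|S_r|=r_n^2$ for $r_{n-1}<r\leq r_n$. Then $|B_{r_n}|\leq1+r_n^3$, so $\sum_rr^2/|B_r|=\infty$. Theorem~\ref{tests} thus applies to $G$, and to every unweighted graph whose balls are no larger. We claim that \eqref{integral} fails on $G$ for every $\rho$ as above.

Choose $\xi_r\in S_r$ uniformly and independently, and let $\eta_r=|\rho(\xi_r)-\rho(\xi_{r+1})|$. By \eqref{adapted}, $\EE\min\{1,\eta_r^2\}\leq L/|S_{r+1}|$. Since $\sum_{r\geq1}1/|S_r|\leq1$, almost surely only finitely many $\eta_r$ exceed $1$, so their sum is finite. Moreover
\[
\EE\sum_{r<r_n}\min\{1,\eta_r\}\leq\sqrt L\sum_{r=1}^{r_n}|S_r|^{-1/2}\leq n\sqrt L .
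\]
Hence there is $C$ such that $\PP(\rho(\xi_{r_n})<Cn)\geq1/2$ for all $n\geq1$. If $f$ is finitely supported and equal to $1$ on $\{\rho<Cn\}$, the Cauchy--Schwarz inequality gives
\[
\frac14\leq\Big(\sum_{r\geq r_n}\EE|f(\xi_r)-f(\xi_{r+1})|\Big)^2\leq Q(f)\sum_{r\geq r_n}\frac1{|S_r||S_{r+1}|}\leq\frac{Q(f)}{r_n^2}.
\]
Thus $\log\Capa\{\rho<t\}\geq ct^3$ for some $c>0$ and all large $t$, which proves the claim. Of course, \eqref{integral} has the advantage of not requiring $(D_\alpha)$, and Theorem~\ref{tests} does not replace it.
\end{exmp}

\subsection{Sharpness of the volume tests}

We now show that the volume conditions in Theorem~\ref{tests} cannot be weakened, even among unweighted graphs. No regularity of the growth function is assumed beyond monotonicity.

\begin{thm}\label{sharp}
Let $\alpha\in[0,1]$ and let $F:\mathbb N\to(0,\infty)$ be non-decreasing. Let $\mathcal C$ be the class of unweighted graphs which satisfy $(D_\alpha)$ and $|B_r|\leq F(r)$ for all large $r$. The following are equivalent:
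\begin{itemize}
\item[1)] every graph in $\mathcal C$ is stochastically complete;
\item[2)] every graph in $\mathcal C$ is $L^1$-Liouville;
\item[3)] $\sum_rr^{1+\alpha}/F(r)^\alpha=\infty$ if $\alpha>0$, and $\sum_r\sup_{j\geq r}F(j)^{-1/j}=\infty$ if $\alpha=0$.
\end{itemize}
For $\alpha=0$ the equivalence also holds with $\mathcal C$ restricted to trees, or to planar graphs.
\end{thm}

\begin{proof}
$3)\Rightarrow1)\Rightarrow2)$ follows from Theorems~\ref{tests} and~\ref{known}. We assume that the series in 3) converges and construct a model in $\mathcal C$ which violates \eqref{series}.

Suppose first that $\alpha=0$. The sequence $\mu_r=\inf_{j\geq r}F(j)^{1/j}$ is non-decreasing and $\sum_r1/\mu_r<\infty$. Consider the tree in which every vertex of $S_{r-1}$ has $d_r=\max\{1,\lfloor\mu_r/2\rfloor\}$ children. For large $r$,
\[
|B_r|\leq(r+1)d_r^{\,r}\leq\mu_r^r\leq F(r).
\]
Since $d_r\to\infty$ we have $|B_r|\leq C|S_r|$, so $|B_r|/\partial B(r)\leq C/d_{r+1}$ is summable.

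Suppose now that $\alpha>0$. We begin by choosing the sizes of the spheres. Put $f_j=2^{-j(1+2/\alpha)}F(2^j)$ for $j\geq0$. As $F$ is non-decreasing, grouping the terms of the series dyadically gives $\sum_jf_j^{-\alpha}<\infty$. The sequence $h_j=\inf_i2^{|i-j|}f_i$ satisfies
\[
0<h_j\leq f_j,\qquad\frac12\leq\frac{h_{j+1}}{h_j}\leq2,\qquad\sum_jh_j^{-\alpha}\leq\sum_{i,j}2^{-\alpha|i-j|}f_i^{-\alpha}<\infty .
\]
Write $\langle z\rangle$ for the largest of the numbers $1,2,4,\dots$ not exceeding $\max\{1,z\}$, and set
\[
s_0=1,\qquad s_r=\big\langle4^{j/\alpha}h_j/2\big\rangle\quad\text{for }2^j\leq r<2^{j+1},\qquad n_r=\langle s_r^{1-\alpha}\rangle .
\]
Then $s_r\leq s_{r+1}\leq Cs_r$, $s_r\to\infty$, and $n_r$ divides both $s_r$ and $s_{r+1}$.

Take disjoint sets $S_r$ with $|S_r|=s_r$. For each $r$, split $S_r$ and $S_{r+1}$ into blocks of size $n_r$, and join every block of $S_r$ to every block of $S_{r+1}$ by a perfect matching. Whatever the matchings, the result is a model with spheres $S_r$ and $\partial B(r)=s_rs_{r+1}/n_r\geq s_r^{1+\alpha}$. For $2^j\leq r<2^{j+1}$ and $j$ large,
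\[
|B_r|\leq2^{j+1}s_r\leq2^j4^{j/\alpha}f_j=F(2^j)\leq F(r).
\]
Furthermore,
\[
\sum_{r\geq1}\frac{|B_r|}{\partial B(r)}\leq\sum_{r\geq1}\frac{r+1}{s_r^\alpha}\leq C\sum_jh_j^{-\alpha}<\infty .
\]

It remains to arrange $(D_\alpha)$. For $\alpha=1$ there is nothing to prove, and the graph is an antitree. For $\alpha<1$, fix $r$ and choose the matchings between $S_r$ and $S_{r+1}$ uniformly and independently. Write $n=n_r$ and $N=s_r+s_{r+1}$, so that $n\geq cN^{1-\alpha}$ with $c>0$ independent of $r$. A uniform perfect matching between two blocks contains $k\leq n$ prescribed pairs with probability at most $(n-k)!/n!\leq(e/n)^k$. By independence, any $k$ prescribed pairs in $S_r\cup S_{r+1}$ are all edges with probability at most $(e/n)^k$.

Let $L=\max\{4e^3/c,1/(1-\alpha)\}$. A given set of $a\geq1$ vertices of $S_r\cup S_{r+1}$ spans at least $k=\lceil La^{1+\alpha}\rceil$ edges with probability at most
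\[
\binom{a^2}k\left(\frac en\right)^k\leq\left(\frac{e^2}{cL}\Big(\frac aN\Big)^{1-\alpha}\right)^k\leq\left(\frac a{4eN}\right)^a .
\]
There are at most $(eN/a)^a$ such sets, and $\sum_{a\geq1}4^{-a}<1$. Hence, for every $r$, the matchings can be chosen so that $b(A)\leq L|A|^{1+\alpha}$ for all $A\subset S_r\cup S_{r+1}$. For an arbitrary finite set $A$ we then have
\[
b(A)\leq L\sum_r|A\cap(S_r\cup S_{r+1})|^{1+\alpha}\leq L\,(2|A|)^{1+\alpha},
\]
which is $(D_\alpha)$.
\end{proof}

\begin{remark}
For instance, every unweighted planar graph with $|B_r|\leq(Cr\log r)^r$ for large $r$ is stochastically complete, while for each $\epsilon>0$ some tree with $|B_r|\leq(r\log^{1+\epsilon}r)^r$ for large $r$ is not $L^1$-Liouville. For unweighted graphs with no $4$-cycles, the case $\alpha=1/2$ shows that $|B_r|\leq Cr^5\log^2r$ is sufficient. We do not claim that this last bound is sharp within that smaller class.
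\end{remark}

\section{A test for the Dirichlet $L^1$-Liouville property}\label{sec:dir}

The $L^1$-Liouville property, unlike stochastic completeness, can be forced by the geometry of a single subgraph. This is made precise in \cite[Section 5]{AS} through the Dirichlet $L^1$-Liouville property, which is characterized there by the non-integrability of the Dirichlet Green function. In this last section we give a growth condition for it. The argument is a ground state transform, and it uses the fact that Theorem~\ref{tests} holds for weighted graphs.

Let $W\subsetneq V$ be infinite and connected, with $o\in W$. We denote by $B_r^W$ the balls about $o$ in the graph induced on $W$, and by $g_W$ the Dirichlet Green function of $W$ with pole $o$. Thus $g_W$ vanishes outside $W$, satisfies $m\Delta g_W=\delta_o$ in $W$, and $0\leq g_W\leq g(o,\cdot)$.

\begin{thm}\label{dirichlet}
Assume that $b(x,y)\leq m(x)m(y)$ for all $x,y\in W$. Let $h$ be a function which is positive in $W$, vanishes outside $W$ and satisfies $\Delta h\leq0$ in $W$. If
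\[
\sum_{r\geq1}r^2\Big(\sum_{x\in B_r^W}h(x)m(x)\Big)^{-1}=\infty,
\]
then $g_W\notin L^1(V,m)$, and $G$ is $L^1$-Liouville.
\end{thm}

\begin{proof}
Consider the graph $G_h=(W,b_h,m_h)$, where $b_h(x,y)=h(x)h(y)b(x,y)$ and $m_h=hm$. Since $b_h(x,y)\leq m_h(x)m_h(y)$, it satisfies $(D_1)$, and so it is $L^1$-Liouville by Theorem~\ref{tests}. Let $f=g_W/h$ on $W$. As $g_W$ and $h$ vanish outside $W$, for $x\in W$ we have
\[
\sum_{y\in W}b_h(x,y)(f(x)-f(y))=m(x)\big(h\Delta g_W-g_W\Delta h\big)(x)\geq h(o)\delta_o(x).
\]
Thus $f$ is non-negative, super-harmonic and non-constant on $G_h$, and therefore $\sum_Wg_Wm=\sum_Wfm_h=\infty$. It follows that $E(o)=\infty$.
\end{proof}

\begin{exmp}
Suppose that $G$ contains the unweighted half-plane $\mathbb Z\times\mathbb N_0$, joined to the rest of the graph in an arbitrary way, but only through vertices of $\mathbb Z\times\{0\}$. Take $W=\mathbb Z\times\mathbb N$ and $h(i,j)=j$ on $W$. Then $\sum_{B_r^W}h\leq Cr^3$, so $G$ is $L^1$-Liouville by Theorem~\ref{dirichlet}. If the rest of the graph is stochastically incomplete and is attached by a single edge, then $G$ is stochastically incomplete, see \cite{XH11}.
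\end{exmp}

\end{document}
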